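# How often can a stationary time series be forecast?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai and Weiss showed that a stationary binary process with almost surely continuous conditional probability can be forecast consistently along stopping times $\lambda_k$ of exponential growth. They later reduced the growth to polynomial. We achieve $\lambda_k\le k/(1-\delta)$ on every sample path, for any $\delta\in(0,1)$. We show that density one is impossible, which answers a question of Morvai and Weiss. Without the continuity assumption, we prove that the optimal number of forecasts up to time $n$ has order $\log^* n$. Even discontinuities confined to a set of arbitrarily small probability rule out every bound on $\lambda_k$ by a tower of fixed height.

## 1. Introduction

Let $(X_t)_{t\in\mathbb Z}$ be a stationary process with unknown law and values in a Polish space $\mathcal A$. Fix a Borel function $F:\mathcal A\to\mathbb R$. Write $X_1^t=(X_1,\dots,X_t)$ and $\xi_t=(\dots,X_{t-1},X_t)$, and put
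$$m_t=E[F(X_{t+1})\mid X_1^t],\qquad g(\xi_t)=E[F(X_{t+1})\mid \xi_t].$$
For binary processes we take $F(x)=x$. We call $g$ *almost surely continuous* if its restriction to some set of probability one is continuous in the product topology. A binary process is *finitarily Markovian* if almost every past lies in a cylinder on which $g$ is almost surely constant.

A *scheme* decides from $X_1^t$ whether to forecast at time $t$, and if so outputs a number $\hat m_t$. Let $\lambda_k$ be the time of its $k$th forecast, with $\lambda_k=\infty$ if there is none. Let $N_n$ be the number of forecasts up to time $n$. The scheme is *consistent* for a process if, almost surely, for every $\varepsilon>0$ only finitely many forecasts have $|\hat m_t-m_t|>\varepsilon$.

Let $\exp^{(d)}$ be the $d$-fold iterate of $x\mapsto 2^x$, and let $\log^*n=\min\{d\ge0:\exp^{(d)}(1)\ge n\}$.

### Previous results

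No scheme that forecasts at all times is consistent for all stationary ergodic binary processes (Bailey [1], Ryabko [2]). The best results I know of for schemes that may abstain are the following.

* **Almost surely continuous $g$.** Morvai and Weiss [4] gave a scheme that is consistent for all stationary binary processes in this class. For ergodic processes of entropy rate $H$ it has $\lambda_k<2^{k(H+\varepsilon)}$ eventually. In [6] they treated ergodic processes on countable alphabets and, for finite entropy, obtained a polynomial bound with exponent greater than 2. See [10] for square-integrable $F$ and [5] for real-valued processes.
* **Smaller classes.** If $g$ is continuous everywhere, one can forecast at all times [8]. For ergodic finitarily Markovian processes one can forecast with density at least $1-\varepsilon$ [9]. The introduction of [9] says: "We do not know if the $\epsilon$ can be dropped in this case for the estimation of conditional probabilities." Density one was obtained in [11] for finite alphabets when the memory length has exponential tails.
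* **All stationary binary processes.** Morvai [3] gave a consistent scheme, and showed that its stopping times grow like a tower when the entropy is positive. That lower bound concerns only his scheme.
* **Limits for arbitrary schemes.** A scheme that is consistent whenever $g$ is almost surely continuous cannot forecast at *all* large times on every finite-order Markov chain [7].

### New results

**Theorem 1 (linear growth).** For every $\delta\in(0,1)$ there is a scheme with the following properties.

1. On every sample path, $N_n\ge(1-\delta)n$ for all $n$. Hence $\lambda_k\le k/(1-\delta)$ for all $k$.
2. If the process is stationary, $EF(X_1)^2<\infty$, and $g$ is almost surely continuous, then $\hat m_{\lambda_k}-g(\xi_{\lambda_k})\to0$ almost surely.
3. If in addition $F$ is bounded or the process is ergodic, then $\hat m_{\lambda_k}-m_{\lambda_k}\to0$ almost surely.

Thus the exponential bound of [4] and the polynomial bounds of [6, 10] can be replaced by a linear bound, with no entropy assumption.

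The next three theorems apply to all schemes. Call a binary process *balanced* if it is stationary and ergodic and all its conditional probabilities $P(X_{t+1}=1\mid X_1^t)$ lie in $[0.45,0.55]$.

**Theorem 2 (density one is impossible).** Suppose a scheme has $N_n/n\to1$ in probability for every balanced Markov chain of finite order. Then it is inconsistent for some balanced finitarily Markovian process.

So the loss $\delta$ in Theorem 1 is necessary, and the question from [9] has a negative answer. Theorem 2 also strengthens [7].

**Theorem 3 (the universal rate is $\log^*n$).** Suppose a scheme is consistent for all balanced processes.

* (a) For some balanced process, $N_n=o\big(\log^*n\,(\log\log^*n)^2\big)$ almost surely.
* (b) For every $\gamma\in(0,1)$ there is a balanced process for which $\liminf_n N_n/\log^*n<\infty$ with probability at least $1-\gamma$.

Morvai's scheme has $N_n\ge\log^*n-O(1)$ almost surely (Section 5). By (b), no universally consistent scheme improves on this by a factor tending to infinity.

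For $\eta>0$, let $\mathcal D_\eta$ be the class of balanced processes for which some version of $g$ is continuous outside a single cylinder of probability at most $\eta$.

**Theorem 4 (a small exceptional set is enough).** If a scheme is consistent on $\mathcal D_\eta$, then for some process in $\mathcal D_\eta$ the following holds almost surely: for every $d$, we have $\lambda_k>\exp^{(d)}(k)$ for infinitely many $k$.

In particular, if "probability one" in the continuity hypothesis is weakened to "probability $1-\eta$", even the exponential bound of [4] becomes unattainable.

**Sources of ideas.** The scheme of Theorem 1 develops the idea in [9] of testing finitely many contexts that cover most of the sample. It also uses identification by enumeration [12] and a Lepski-type intersection of intervals [13]. It is not designed to be computationally efficient. Defeating a scheme by successive modifications of the process goes back to [1, 2, 7]. The nested intervals of Section 3 are those of arithmetic coding, and their use is close to Bose's generalized baker's transformations [14].

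## 2. Proof of Theorem 1

### The scheme

Fix a countable base for the space of pasts, consisting of sets that depend on finitely many coordinates. Let $\mathcal R=\{B_1,B_2,\dots\}$ be the countable algebra it generates.

A *candidate* is a pair $(D,h)$, where $D\in\mathcal R$ and $h$ is a function on pasts with finitely many rational values and level sets in $\mathcal R$. Assign to each $B\in\mathcal R$, and to each candidate, a finite *depth* $d$ such that it depends only on the last $d$ coordinates. A candidate *covers* time $t$ if $t$ is at least its depth and $\xi_t\in D$. List the candidates so that each appears infinitely often.

For $j\ge1$ put $\varepsilon_j=2^{-j}$ and $\delta_j=\delta2^{-j}$. A candidate *passes test $j$ at time $t$* if the following two conditions hold.

* **(T1)** It covers all but at most $\delta_jt/2$ of the times $1,\dots,t$.
* **(T2)** For every $b\le\log_2t$,
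$$\Big|\sum_{s\in T_b(t)}\big(F(X_{s+1})-h(\xi_s)\big)\Big|\le\varepsilon_j|T_b(t)|+t^{3/4}.$$
Here $T_b(t)$ is the set of covered times $1\le s<t$ such that $s$ is at least the depth of $B_b$ and $\xi_s\in B_b$.

Both conditions depend only on $X_1^t$. Let $i_j(t)$ be the least $i$ such that the $i$th candidate passes test $j$ at all times in $[i,t]$. The index $t+1$ qualifies vacuously, and $i_j(t)$ is nondecreasing in $t$. Call candidate number $i_j(t)$ the *current candidate* of test $j$.

Test $j$ *vetoes* time $t$ if its current candidate does not cover $t$ and its number of earlier vetoes is at most $\delta_jt-1$. The scheme forecasts exactly when no test vetoes.

If the current candidate $(D,h)$ of test $j$ covers $t$, put
$$H_j(t)=[h(\xi_t)-\varepsilon_j,\ h(\xi_t)+\varepsilon_j].$$
Otherwise put $H_j(t)=\mathbb R$. Take the largest $J\le t$ for which $H_1(t)\cap\dots\cap H_J(t)$ is nonempty, and let $\hat m_t$ be the point of this intersection nearest to $0$. If $F$ is bounded, clip $\hat m_t$ to $[\inf F,\sup F]$. Clipping only reduces the errors.

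Test $j$ vetoes at most $\delta_jn$ of the first $n$ times, and $\sum_j\delta_j=\delta$. This proves part 1.

### Consistency

There are countably many candidates and tests, so we may discard a null set for each. Let $\mu$ be the regular conditional law of $\xi_0$ given the invariant $\sigma$-field. By the ergodic theorem, time averages of an integrable function of $\xi_t$ converge almost surely to its $\mu$-integral.

For a fixed candidate, put
$$M_b(t)=\sum_{s\in T_b(t)}\big(F(X_{s+1})-g(\xi_s)\big).$$
This is a martingale with $EM_b(t)^2\le t\,EF(X_1)^2$. By the maximal inequality,
$$P\Big(\max_{b\le n}\max_{t\le2^{n+1}}|M_b(t)|>2^{3n/4}\Big)\le 2n\,2^{-n/2}\,EF(X_1)^2 .$$
The Borel–Cantelli lemma gives, almost surely,
$$\max_{b\le\log_2t}|M_b(t)|\le t^{3/4}\quad\text{for all large }t.\tag{1}$$

*Step 1: for each $j$, the index $i_j(t)$ is eventually constant.* Let $g$ be continuous when restricted to a set $C$ of probability one. Every point of $C$ lies in a basic open set $O$ for which there is a rational $q$ with $|g-q|\le\varepsilon_j$ on $O\cap C$. Enumerate these sets. Let $D^r$ be the union of the first $r$ of them. On $D^r$ let $h^r$ be the rational attached to the first set containing the point, and put $h^r=0$ elsewhere.

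Almost surely $\xi_s\in C$ for all $s$. So by (1), each $(D^r,h^r)$ satisfies (T2) for all large $t$. Also $\mu(D^r)\uparrow1$ almost surely, so for some random $r$ the candidate satisfies (T1) for all large $t$. This candidate appears arbitrarily late in the list. Hence $i_j(t)$ is bounded, and therefore eventually constant.

Let $(D,h)$ be the final candidate of test $j$. It passes test $j$ at all large times.

*Step 2: the final candidate is accurate at every time it covers.* Divide (T2) by $t$, and use (1) and the ergodic theorem. This gives
$$\Big|\int_{B\cap D}(g-h)\,d\mu\Big|\le\varepsilon_j\,\mu(B\cap D)\qquad(B\in\mathcal R).$$
By the monotone class theorem this holds for all Borel $B$. So the set $G=D\cap\{|g-h|>\varepsilon_j\}$ has $\mu(G)=0$.

For each fixed Borel set $G'$ and each $t$,
$$P\big(\xi_t\in G',\ \mu(G')=0\big)=E\big[\mu(G')1_{\{\mu(G')=0\}}\big]=0.$$
Since $G$ ranges over a fixed countable family, almost surely $\xi_t\notin G$ for all $t$.

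*Step 3: every large forecasting time is covered.* By (T1), test $j$ makes at most $\delta_jt/2+O(1)$ vetoes up to time $t$. This is less than $\delta_jt-1$ for large $t$. From then on, test $j$ vetoes every time that its final candidate does not cover.

Now fix $j_0$. At all large forecasting times, $H_1(t),\dots,H_{j_0}(t)$ all contain $g(\xi_t)$, and $H_{j_0}(t)$ has length $2\varepsilon_{j_0}$. Hence $J\ge j_0$ and $|\hat m_t-g(\xi_t)|\le2\varepsilon_{j_0}$. This proves part 2.

*Step 4: the finite past.* If the process is ergodic, $\mu$ is the law of $\xi_0$. By Step 2, the final candidate then satisfies $|g-h|\le\varepsilon_j$ almost everywhere on $D$. For each candidate with this property, conditioning on $X_1^t$ gives $|m_t-h(\xi_t)|\le\varepsilon_j$ almost surely at covered times. So the preceding paragraph applies with $m_t$ in place of $g(\xi_t)$.

If $F$ is bounded, we use an argument of Blackwell and Dubins [15]. Let $e_t=|\hat m_t-g(\xi_t)|$ at forecasting times, and $e_t=0$ otherwise. The $e_t$ are uniformly bounded and tend to $0$ almost surely. For every $r$,
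$$\limsup_t E[e_t\mid X_1^t]\le E\Big[\sup_{s\ge r}e_s\ \Big|\ X_1^\infty\Big],$$
and the right side tends to $0$ almost surely as $r\to\infty$. At forecasting times, $|\hat m_t-m_t|\le E[e_t\mid X_1^t]$. This proves part 3. ∎

## 3. A random stationary process

All three lower bounds come from one construction. At each scale $L_k$, we randomly perturb the conditional probability on a fraction $\rho_k$ of the pasts, while preserving the law of words of length $L_k$. The observer cannot locate the perturbation until contexts of length $L_k$ repeat. By then the next scale is active.

From now on the alphabet is binary, and we may assume $\hat m_t\in[0,1]$. For a word $x$, let $x^{[\ell]}$ be its suffix of length $\min(\ell,|x|)$, and let $x^-$ be $x$ without its last letter. Subwords are contiguous. A stationary law is the same thing as a nonnegative function $P$ on words with $P(\emptyset)=1$ and
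$$P(x)=P(x0)+P(x1)=P(0x)+P(1x).$$

### Scales and plans

Fix an integer $L_1\ge100$ and put $L_{k+1}=\lceil(5/4)^{L_k}\rceil$. Then
$$L_{k+1}\ge24L_k,\qquad L_{k+1}/8\ge2^{L_k/8},\qquad \log^*L_k\ge k.\tag{2}$$

A *plan* is a deterministic sequence of triples $(\rho_k,c_k,a_k)$, $k\ge1$, where $c_k$ is a word of length at most $L_k$ and $a_k\ge0$. Call $(c_k,a_k)$ the *channel* of level $k$, and call the level *idle* if $a_k=0$. We require:

* **(P1)** $\rho_k\ge2^{-k-2}$ and $\sum_k\rho_k\le1/2$.
* **(P2)** For every word $x$, the sum of $a$ over the *distinct* channels $(c,a)$ with $c$ a suffix of $x$ is at most $1/40$.

For each $k$ and each word $w$ of length $L_k$, let $U_w$ be uniform on $[0,1)$, all independently. These variables are the *marks* of level $k$. Let $J_w$ be the arc $[U_w,U_w+\rho_k)$ modulo 1.

### The construction

Given a plan and the marks, we define $P$ by induction on word length, starting from $P(\emptyset)=1$. Suppose $P$ is positive and satisfies the stationarity identities among words of length at most $n$.

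For $|w|=L_k\le n$, assign intervals to the words of length at most $n$ that end in $w$. Put $I_k(w)=[0,1)$, and split $I_k(y)$ into a left part $I_k(0y)$ and a right part $I_k(1y)$, so that always
$$|I_k(y)|=P(y)/P(w).$$

Let $|x|=n$. Put $\Delta_k(x)=0$ if $n\le L_k$ or if $c_k$ is not a suffix of $x$. Otherwise, with $w=x^{[L_k]}$ and $y=x^{[L_{k+1}]}$, put
$$\Delta_k(x)=\sigma_k(w)\,a_k\left(\frac{|I_k(y)\cap J_w|}{|I_k(y)|}-\rho_k\right).\tag{3}$$
The sign $\sigma_k(w)$ is $-1$ if the sum of $\Delta_j(w)$ over the levels $j<k$ with the same channel as $k$ is positive. Otherwise it is $+1$. Note that $\Delta_j(w)=\Delta_j(x)$ for $j<k$. Finally, set
$$p(x)=\tfrac12+\sum_k\Delta_k(x),\qquad P(x1)=P(x)p(x),\qquad P(x0)=P(x)(1-p(x)).$$

**Lemma 5.** This defines a stationary law with $p(x)\in[0.45,0.55]$ for all $x$. Every partial sum of the terms $\Delta_k(x)$ belonging to one channel $(c,a)$ has absolute value at most $2a$.

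*Proof.* Let $S$ be such a partial sum. If $S>0$, the next term lies in $[-a,a\rho_k]$. If $S\le0$, it lies in $[-a\rho_k,a]$. The new sum therefore has absolute value at most $\max(a,|S|+a\rho_k)$. By (P1), all partial sums are bounded by $2a$. By (P2), $|p(x)-1/2|\le1/20$.

To continue the induction it suffices to check, for $|x|=n-1$, that
$$P(0x)\Delta_k(0x)+P(1x)\Delta_k(1x)=P(x)\Delta_k(x).\tag{4}$$
Summing (4) over $k$ gives $P(0x1)+P(1x1)=P(x1)$, and the identity for $x0$ follows by subtraction.

If $|x|<L_k$, all terms of (4) vanish. If $|x|\ge L_{k+1}$, the three values of $\Delta_k$ are equal. In the remaining case, either $c_k$ is not a suffix of $x$ and all terms vanish, or (4) follows from $I_k(x)=I_k(0x)\sqcup I_k(1x)$. For $|x|=L_k$ we use that the right side of (3) is $0$, because $|J_w|=\rho_k$. ∎

For an infinite past $z$, put $\Delta_k(z)=\Delta_k(z^{[L_{k+1}]})$. This function is locally constant. By martingale convergence, a version of the conditional probability is
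$$g(z)=\tfrac12+\limsup_{K\to\infty}\sum_{k\le K}\Delta_k(z).\tag{5}$$

Let $Q_k$ be the law obtained from the same marks after making all levels $\ge k$ idle. It is a balanced Markov chain of order at most $L_k$, with transition probabilities $p(x^{[L_k]})$. It depends only on the plan and marks at levels below $k$, and it agrees with $P$ on words of length at most $L_k$.

Write $\mathbb P$ and $\mathbb E$ for the joint experiment in which we first draw the marks and then draw $X$ from $P$. Write $\mathbb Q_k$ for the average of $Q_k$ over the marks.

### The perturbations are hidden

**Lemma 6.**

* (a) $P(x)$ and the intervals $I_k(y)$, for suffixes $y$ of $x$, depend only on marks of subwords of $x^-$.
* (b) $\Delta_k(x)$ depends only on those marks and on the marks, at levels at most $k$, of suffixes of $x$.
* (c) Suppose $|x|>L_k$ and $w=x^{[L_k]}$ does not occur in $x^-$. Then $P(x)$, $I_k(x^{[L_{k+1}]})$, $\sigma_k(w)$ and $\Delta_j(x)$ for $j<k$ do not depend on $U_w$. Moreover, $\int_0^1\Delta_k(x)\,dU_w=0$.

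*Proof.* We prove (a) and (b) by induction on $|x|$. The value $P(x)$ is determined by $P(x^-)$ and $p(x^-)$, which involve only marks of subwords of $x^-$. The intervals in (a) are determined by the probabilities of suffixes of $x$. This gives (a). By (3), $\Delta_k(x)$ is determined by one such interval, the mark of $x^{[L_k]}$, and the $\Delta_j(x)$ with $j<k$. Induction on $k$ gives (b).

The first claim of (c) follows from (a) and (b). The second holds because each point lies in $J_w$ with probability $\rho_k$. ∎

Put $\tau_k=16(0.86)^{L_k}$, a summable sequence. Let $\mathcal G_k$ be the $\sigma$-field generated by the marks at levels below $k$.

**Lemma 7.** Let $n=2L_{k+1}$. Under $P$ and under $Q_k$, the probability that some word of length $L_k$ occurs twice in $X_1^n$ is at most $\tau_k$. Given $\mathcal G_k$, the law of $X_1^n$ under $\mathbb P$ is within total variation distance $\tau_k$ of its law under $Q_k$.

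*Proof.* Fix two starting positions. Each letter of the later block matches the corresponding letter of the earlier block with conditional probability at most $0.55$, even if the blocks overlap. So a repetition has probability at most
$$n^2(0.55)^{L_k}\le16\big(\tfrac{25}{16}\cdot0.55\big)^{L_k}\le\tau_k.$$

Let $x$ have no repeated subword of length $L_k$. For each $j\ge k$, either $|x|\le L_j$ and $\Delta_j(x)=0$, or Lemma 6(c) applies at level $j$. In both cases $\mathbb E[P(x)\Delta_j(x)\mid\mathcal G_k]=0$. Therefore
$$\mathbb E[P(x1)\mid\mathcal G_k]=\mathbb E[P(x)\mid\mathcal G_k]\;p(x^{[L_k]}),$$
and similarly for $x0$. By induction, $\mathbb E[P(x)\mid\mathcal G_k]=Q_k(x)$ for every word $x$ without such a repetition. The two laws thus agree pointwise outside a set of $Q_k$-probability at most $\tau_k$. ∎

**Lemma 8.** For almost all marks, $P$ is ergodic, and hence balanced.

*Proof.* Fix a word $u$, and take $k$ with $L=L_k\ge|u|$. Put $n=L_{k+1}$. Let $A_k$ be the fraction of the positions $1,\dots,n$ at which an occurrence of $u$ starts.

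Under $Q_k$, the sliding blocks of length $L$ form a Markov chain whose $L$-step transition probabilities are all at least $0.45^L=0.9^L2^{-L}$. By Doeblin's coupling, the covariance of two occurrence indicators at distance $r$ is at most $(1-0.9^L)^{\lfloor r/L\rfloor}$. Hence
$$\operatorname{Var}_{Q_k}(A_k)\le\frac{2L}{n\,0.9^L}\le2L(8/9)^L.$$
The mean of $A_k$ under $Q_k$ is $Q_k(u)=P(u)$, which is $\mathcal G_k$-measurable. By Lemma 7,
$$\mathbb E\big(A_k-P(u)\big)^2\le2L_k(8/9)^{L_k}+\tau_k\longrightarrow0.$$
The limiting frequency of $u$ exists by the ergodic theorem, so it equals $P(u)$ with $\mathbb P$-probability one. For almost all marks, every word therefore has a $P$-almost surely constant limiting frequency. This is equivalent to ergodicity. ∎

### The cost of a forecast

Fix a scheme. Define the windows $W_k=[2L_k,2L_{k+1})\cap\mathbb Z$. Let $Z_k(c)$ be the number of forecasting times $t\in W_k$ at which $X_1^t$ ends in $c$. Let $Z_k=Z_k(\emptyset)$ count all forecasts in $W_k$. Since $2L_{k+1}\le L_{k+2}$,
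$$\text{the law of }(Z_1,\dots,Z_k)\text{ under }\mathbb P\text{ depends only on levels }1,\dots,k+1\text{ of the plan.}\tag{6}$$

**Proposition 9.** Fix a plan, and suppose that the scheme is consistent for $P$ for almost all marks. Then for every $a>0$,
$$\sum_{k:\,a_k\ge a}\rho_kZ_k(c_k)<\infty\qquad\mathbb P\text{-almost surely.}$$

*Proof.* Let $\mathcal F_t$ be generated by $X_1^t$ and the marks of the subwords of $X_1^{t-1}$. By Lemma 6(a), the likelihood $P(x)$ involves only marks of subwords of $x^-$. So by Bayes' formula, given $\mathcal F_t$, all other marks are still independent and uniform.

Let $E_t$ be the event that the scheme forecasts at time $t$ and $|\hat m_t-p(X_1^t)|>a/4$. By Lemma 6(b), $E_t\in\mathcal F_{t+1}$.

Let $t\in W_k$ with $a_k\ge a$. Suppose that $X_1^t=x$ ends in $c_k$, that the scheme forecasts on $x$, and that $w=x^{[L_k]}$ does not occur in $x^-$. We claim that then
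$$\mathbb P(E_t\mid\mathcal F_t)\ge a\rho_k/8.\tag{7}$$

The word $y=x^{[L_{k+1}]}$ has length at least $2L_k$. So
$$|I_k(y)|\le\frac{0.55^{2L_k}}{0.45^{L_k}}\le2^{-L_k/2}\le2^{-k-3}\le\rho_k/2.$$
Hold all marks except $U_w$ fixed. The arc $J_w$ contains $I_k(y)$ with probability $\rho_k-|I_k(y)|\ge\rho_k/2$. It misses $I_k(y)$ with probability $1-\rho_k-|I_k(y)|\ge\rho_k/2$. By Lemma 6(c), the quantity
$$q=\tfrac12+\sum_{j\le k}\Delta_j(x)$$
is constant on each of these two events, and the two constants differ by $a_k$. One of them is at distance at least $a/2$ from $\hat m_t$. For the convex function $\psi(v)=\max(|v-\hat m_t|-a/4,\,0)$, it follows that
$$\mathbb E[\psi(q)\mid\mathcal F_t]\ge(\rho_k/2)(a/4).$$

Since $t<L_{k+2}$, we have $p(x)=q+\Delta_{k+1}(x)$. If $t\le L_{k+1}$, the last term is zero. Otherwise Lemma 6(c) applies at level $k+1$, because $y$ ends in $w$ and so does not occur in $x^-$. Then $q$ does not depend on $U_y$, and $\Delta_{k+1}(x)$ has mean zero in $U_y$. In either case, Jensen's inequality gives $\mathbb E[\psi(p(x))\mid\mathcal F_t]\ge a\rho_k/8$. As $\psi(p(x))\le1_{E_t}$, this proves (7).

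By Lemma 7 and the Borel–Cantelli lemma, almost surely the non-occurrence condition on $w$ holds throughout $W_k$ for all large $k$. So on the event that the series in the proposition diverges, $\sum_t\mathbb P(E_t\mid\mathcal F_t)=\infty$ almost surely. By Lévy's conditional Borel–Cantelli lemma, infinitely many $E_t$ then occur almost surely. Consistency forces this event to have probability zero. ∎

## 4. Proof of Theorem 2

Take $\rho_k=2^{-k-2}$. We choose levels $k_1<k_2<\cdots$ and give level $k_s$ the channel $(w_s,1/40)$, where $w_s$ is the word consisting of a one followed by $s$ zeros. All other levels are idle. No $w_s$ is a suffix of another, so (P2) holds.

Suppose $k_1,\dots,k_{s-1}$ have been chosen. Let $Q$ be the random balanced Markov chain in which only these levels are active. For each value of the marks, the number of times in $W_k$ at which the sample ends in $w_s$ is $Q$-almost surely
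$$\big(Q(w_s)+o(1)\big)\,2L_{k+1},$$
and $Q(w_s)>0$. By hypothesis, the number of abstentions in $W_k$ is $o(L_{k+1})$ in probability. Since $\rho_kL_{k+1}\to\infty$, we get $Q(\rho_kZ_k(w_s)\ge1)\to1$.

By dominated convergence, we can choose $k_s>k_{s-1}$ with $L_{k_s}>s$ so that the average of this probability over the marks is at least $1-2^{-s}$.

In the completed plan, $Q_{k_s}$ is the chain $Q$ used at step $s$. By Lemma 7,
$$\mathbb P\big(\rho_{k_s}Z_{k_s}(w_s)\ge1\big)\ge1-2^{-s}-\tau_{k_s}.$$
So the series of Proposition 9, with $a=1/40$, diverges almost surely. The scheme is therefore inconsistent for a set of marks of positive probability. By Lemma 8 we may choose such marks with $P$ balanced.

On pasts ending in $w_s$, formula (5) reads $g=\frac12+\Delta_{k_s}$. On pasts ending in a one, it reads $g=\frac12$. Thus $g$ is locally constant outside the all-zero past, which has probability zero. So $P$ is finitarily Markovian. ∎

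## 5. Proof of Theorem 3

Give every level the channel $(\emptyset,1/40)$. Put $\rho_k=2^{-k-2}+v_k$, where $v_k\ge0$ and $\sum_kv_k\le1/4$. For every such sequence, Lemma 8 and Proposition 9 give
$$\sum_kv_kZ_k<\infty\qquad\mathbb P\text{-almost surely.}\tag{8}$$

**Part (a).** Take $v_k=\kappa/(k\log^2(k+1))$ with $\kappa>0$ small. By (8) and Kronecker's lemma, $Z_1+\dots+Z_k=o(k\log^2k)$ almost surely. For $n\in W_k$ we have $N_n\le2L_1+Z_1+\dots+Z_k$, and $k\le\log^*n$ by (2). Fubini's theorem and Lemma 8 now give marks for which (a) holds.

**Part (b).** We build $(v_k)$ in blocks. Suppose $v_1,\dots,v_K$ have been chosen. To *append a block of mass $\varepsilon$*, put $K'=2L_{K+1}$ and set
$$v_k=\varepsilon/K'\quad(K<k\le K'),\qquad v_{K'+1}=0.$$
This adds at most $\varepsilon$ to $\sum v_k$. It adds exactly $\varepsilon R$ to the series (8), where
$$R=\frac1{K'}\sum_{K<k\le K'}Z_k .$$
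By (6), the law of $R$ does not depend on later choices. Fewer than $K'$ forecasts precede $W_{K+1}$. So at time $n=2L_{K'+1}-1$,
$$N_n\le K'(1+R)\le(1+R)\log^*n.\tag{9}$$

We append blocks in phases $j=1,2,\dots$. Put $b_j=2^{-j-4}$. Call a block of phase $j$ *high* if $\mathbb P(R\ge1/b_j)\ge\gamma$, and *low* otherwise. Each new block receives mass $b_j2^{-\ell-1}$, where $\ell$ is the number of low blocks so far in this phase. The phase ends as soon as its high blocks have total mass at least $b_j$.

In phase $j$, the low blocks have total mass at most $b_j$, and the high blocks have total mass at most $2b_j$. Hence $\sum v_k\le3\sum_jb_j<1/4$. We obtain a valid plan whether or not all phases end.

Suppose all phases end. Phase $j$ contributes to (8) at least
$$V_j=\frac1{b_j}\sum_{\text{high blocks of phase }j}\varepsilon\,1_{\{R\ge1/b_j\}} .$$
We have $0\le V_j\le2$ and $\mathbb EV_j\ge\gamma$. But (8) implies $V_j\to0$ almost surely, which contradicts bounded convergence.

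So some phase $j$ never ends. It contains infinitely many low blocks, since otherwise its later blocks would be high and of constant mass, and would end it. For each low block, $\mathbb P(R<1/b_j)>1-\gamma$. By the reverse Fatou lemma, with probability at least $1-\gamma$ infinitely many of these events occur. By (9),
$$\mathbb P\Big(\liminf_n\frac{N_n}{\log^*n}\le1+\frac1{b_j}\Big)\ge1-\gamma.$$
Fubini's theorem and Lemma 8 give marks for which $P$ is balanced and satisfies the same inequality. ∎

**The matching rate.** Let $r(n)=\min\{t\ge1:X_{t+1}^{t+n}=X_1^n\}$. Morvai's stopping times are $\lambda_0=1$ and $\lambda_{k+1}=\lambda_k+r(\lambda_k)$. His forecast at $\lambda_k$ is the average of $X_{\lambda_j+1}$ over $1\le j<k$. This scheme is consistent for every stationary binary process [3, Theorem 1].

By Kac's lemma, $E[r(n)1_{\{X_1^n=w\}}]\le1$ for each word $w$, so $Er(n)\le2^n$. By Markov's inequality and Borel–Cantelli, $r(n)\le3^n$ eventually. Hence $4\lambda_{k+1}\le2^{4\lambda_k}$ eventually, and so $\log^*\lambda_k\le k+O(1)$. Therefore $N_n\ge\log^*n-O(1)$ almost surely.

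## 6. Proof of Theorem 4

Choose $r\ge1$ with $0.55^r\le\eta$, and take $L_1\ge\max(100,r)$. Let $u_1,\dots,u_M$ be all the words of length $r$, and let $[u_i]$ be the cylinder of pasts ending in $u_i$. Take $\rho_k=2^{-k-2}$.

Any sequence $(i_k)$ in $\{0,1,\dots,M\}$ defines a plan as follows. If $i_k=0$, level $k$ is idle. Otherwise put
$$c_k=u_{i_k},\qquad a_k=2^{-n_k}/80,\qquad n_k=\#\{j<k:1\le i_j<i_k\}.$$
Condition (P2) holds because $\sum_{n\ge0}2^{-n}/80=1/40$.

**Step 1: for every such plan, $P\in\mathcal D_\eta$ for almost all marks.** If only finitely many levels are active, $P$ is a balanced Markov chain and $g$ is continuous. Otherwise let $i^*$ be the least nonzero value taken infinitely often by $(i_k)$.

On $[u_i]$ with $i<i^*$, the series (5) has finitely many nonzero terms. On $[u_i]$ with $i>i^*$, each channel is used only finitely often, because $i^*$ occurs infinitely often. Fix $n_0$. Beyond the last use of the channels $(u_i,2^{-n}/80)$ with $n<n_0$, Lemma 5 bounds any sum of consecutive terms of (5) on $[u_i]$ by
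$$\sum_{n\ge n_0}4\cdot2^{-n}/80.$$
So the series converges uniformly on $[u_i]$. Hence $g$ is continuous outside $[u_{i^*}]$, a cylinder of probability at most $0.55^r\le\eta$. Lemma 8 completes the step.

Note also that $a_k$ is eventually a positive constant along the levels with $i_k=i^*$.

**Step 2: for every $\gamma>0$, every finite string $(i_1,\dots,i_K)$ has an extension for which**
$$\mathbb P(Z_k\ge M/\rho_k)\le M\gamma\quad\text{for all large }k.\tag{10}$$

At each $k>K$, the law $\mathbb Q_k$ is determined by the earlier choices. If some $i$ satisfies $\mathbb Q_k(\rho_kZ_k(u_i)\ge1)\ge\gamma$, let $i_k$ be such an $i$. Otherwise put $i_k=0$.

Suppose infinitely many levels are active. By Lemma 7, at each level $k>K$ with $i_k=i^*$,
$$\mathbb P\big(\rho_kZ_k(c_k)\ge1\big)\ge\gamma-\tau_k.$$
With probability at least $\gamma$, infinitely many of these events occur. The values $a_k$ at these levels are bounded away from zero, and by Step 1 the scheme is consistent for almost all marks. This contradicts Proposition 9.

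Thus $i_k=0$ for all large $k$. For such $k$, the law of $X$ under $\mathbb P$ is $\mathbb Q_k$. Since $Z_k=\sum_iZ_k(u_i)$, a union bound gives (10).

**Step 3: diagonalization.** At stage $s=1,2,\dots$, apply Step 2 to the finite string fixed so far, with $\gamma=2^{-s}/(Ms)$. Choose $k=k_s$ beyond the end of that string, so large that (10) holds from $k$ on and $M2^{k+s+2}<L_k$. Fix the extension through level $k+s$.

Consider the plan obtained after all stages. By (6) and (10), with probability at least $1-2^{-s}$,
$$Z_j<M2^{j+2}\qquad(k_s\le j<k_s+s).$$
On this event, the number of forecasts before time $2L_{k_s+s}$ is less than $2L_{k_s}+M2^{k_s+s+2}<3L_{k_s}$. Using (2), we obtain
$$\lambda_{3L_{k_s}}\ge2L_{k_s+s}>\exp^{(s-1)}(L_{k_s+1}/8)\ge\exp^{(s-1)}(3L_{k_s}).$$
By Borel–Cantelli, this holds for all large $s$, $\mathbb P$-almost surely. By Fubini's theorem and Step 1, it holds almost surely for some $P\in\mathcal D_\eta$. ∎
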